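\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[The $\partial\partial_J$-lemma without HKT metrics]{Hypercomplex manifolds with the $\partial\partial_J$-lemma\\ and no HKT metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
A compact HKT manifold with Obata holonomy in $SL(n,\H)$ satisfies the $\partial\partial_J$-lemma, and for $n=2$ the lemma characterizes the existence of an HKT metric. We show that the converse fails for every $n\ge3$.

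We prove moreover that no other invariant of the quaternionic Dolbeault cohomology can take its place. For every $n\ge 3$ we construct a compact $SL(n,\H)$-manifold without HKT metrics whose quaternionic Dolbeault algebra, together with its real structure and orientation, is equivalent to that of a compact hyper-K\"ahler manifold. For $n\ge4$ the same holds for the whole algebra of differential forms with its $Sp(1)$-action.
\end{abstract}

\maketitle

\section{Introduction}

A hypercomplex structure on a $4n$-dimensional manifold $M$ is a triple of complex structures $J_1,J_2,J_3$ with $J_1J_2=-J_2J_1=J_3$. A Riemannian metric $g$ which is Hermitian for all of them determines the forms $\omega_\alpha=g(J_\alpha\cdot,\cdot)$, and
$$
\Omega=\omega_2+i\omega_3
$$
has type $(2,0)$ with respect to $J_1$. The metric is \emph{hyper-K\"ahler with torsion} (HKT) if $\partial\Omega=0$ \cite{HP,GP}. We call $M$ an \emph{$SL(n,\H)$-manifold} if its Obata connection, that is, the torsion-free connection preserving each $J_\alpha$ \cite{Ob}, has holonomy contained in $SL(n,\H)$.

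HKT metrics play the role of K\"ahler metrics in hypercomplex geometry. The algebra of $(p,0)$-forms carries two anticommuting differentials $\partial$ and $\partial_J$, which correspond to $d$ and $d^c$, and Verbitsky developed a Hodge theory for them on HKT manifolds \cite{Ve}. Grantcharov, Lejmi and Verbitsky showed that a compact HKT $SL(n,\H)$-manifold satisfies the $\partial\partial_J$-lemma \cite{GLV}. Formality and further consequences of this Hodge theory were studied in \cite{GT}.

Not every compact hypercomplex manifold is HKT \cite{FG,BDV}, so one would like to recognize the HKT ones from their cohomology. This can be done in dimension $8$. By \cite{GLV}, a compact $SL(2,\H)$-manifold is HKT if and only if $h^{0,1}$ is even, and hence if and only if it satisfies the $\partial\partial_J$-lemma. Lejmi and Weber gave an equivalent criterion in terms of quaternionic Bott--Chern and Aeppli cohomology \cite{LW}; see also the survey \cite{LW2}.

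The parity criterion cannot persist in all dimensions, as the product of two non-HKT $SL(2,\H)$-manifolds shows. These results leave open whether, for $n\geq 3$, the $\partial\partial_J$-lemma still forces a compact $SL(n,\H)$-manifold to be HKT. More generally, they leave open whether the HKT condition can be read from the quaternionic Dolbeault cohomology, for instance by requiring in addition a class with the hard Lefschetz property.

In this paper we answer both questions in the negative for every $n\ge3$. We construct a compact $SL(n,\H)$-manifold $M$ with no HKT metric and a compact hyper-K\"ahler manifold $M_0$ whose algebras of $(p,0)$-forms are equivalent (Theorem \ref{main}). The equivalence respects the product, both differentials, the real structure and the orientation. Thus $SL(n,\H)$-manifolds of dimension at least $12$ admit no criterion of the kind that is available in dimension $8$ (Corollary \ref{sharp}). For $n\ge4$ we can choose $M_0$ so that the equivalence extends to all differential forms (Theorem \ref{full}). We also show that the $\partial\partial_J$-lemma does not imply the hard Lefschetz property (\S\ref{cubic}).

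Our manifolds are finite quotients of torus bundles associated with a quaternionic representation. Extensions of hypercomplex Lie groups by such representations were studied by Barberis and Fino \cite{BF}, who proved that the natural metric on the extension can be HKT only if the representation is unitary. Solvmanifolds of the type used below appear in the work of Andrada and Barberis \cite{AB}. We determine the structure of their algebra of differential forms under a non-resonance condition (Theorem \ref{split}). Conditions of this kind are familiar from the work of Kasuya and Angella--Kasuya on the Dolbeault and Bott--Chern cohomology of Nakamura's manifolds \cite{Ka,AK}.

The comparison between $M$ and $M_0$ rests on the following observation. An HKT metric exists only if the monodromy is relatively compact, whereas the cohomology depends only on the invariants of the monodromy. The groups $O(1,1)$ and $O(2)$ are real forms of the same complex group, and in a suitable representation their real algebras of invariants are isomorphic, although only the second group is compact.

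\section{Preliminaries}

Let $M$ be a hypercomplex manifold and let $\cA^*(M)$ be its algebra of complex valued forms. The unit quaternions act on $TM$ through $J_1,J_2,J_3$, and by pull-back they act on $\cA^*(M)$ by algebra automorphisms. We refer to this as the $Sp(1)$-action. The operators
$$
d_0=d,\qquad d_\alpha=J_\alpha^{-1}\,d\,J_\alpha,\quad \alpha=1,2,3,
$$
anticommute and have square zero. Therefore $\cA^*(M)$ is a module over the complex exterior algebra $\cR$ on four generators $d_0,\dots,d_3$.

On $\H^n$ we always take the structure given by left multiplication by $\qi,\qj,\qk$. If $x^a$ are real linear coordinates and $J_0=\mathrm{id}$, then
\begin{equation}\label{flatd}
d_\alpha=\sum_a (J_\alpha^{-1}dx^a)\wedge\frac{\partial}{\partial x^a},\qquad \alpha=0,1,2,3,
\end{equation}
where the derivatives act on the coefficients. All the manifolds constructed in this paper are locally isomorphic to $\H^n$.

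Bidegrees are taken with respect to $J_1$. The operators
$$
\partial=\tfrac12(d_0+id_1),\qquad \partial_J=J_2^{-1}\,\overline\partial\, J_2=\tfrac12(d_2+id_3)
$$
have bidegree $(1,0)$. The map $\kappa(\beta)=\overline{J_2\beta}$ is an antilinear automorphism of the algebra $\cA^{*,0}(M)$. It satisfies $\kappa^2=(-1)^p$ in degree $p$ and it interchanges $\partial$ and $\partial_J$ up to sign. We call $(\cA^{*,0}(M),\partial,\partial_J,\kappa)$ the \emph{quaternionic Dolbeault algebra} of $M$, and $\kappa$ its \emph{real structure}. Besides $H^{*,0}_\partial$ and $H^{*,0}_{\partial_J}$, one considers the quaternionic Bott--Chern and Aeppli groups \cite{GLV,LW}
$$
H^{*,0}_{BC}=\frac{\ker\partial\cap\ker\partial_J}{\im\partial\partial_J},\qquad
H^{*,0}_{AE}=\frac{\ker\partial\partial_J}{\im\partial+\im\partial_J}.
$$
The manifold satisfies the \emph{$\partial\partial_J$-lemma} if, on $\cA^{*,0}(M)$,
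$$
\ker\partial\cap\ker\partial_J\cap(\im\partial+\im\partial_J)=\im\partial\partial_J.
$$

An $SL(n,\H)$-manifold has a parallel $(2n,0)$-form $\Theta$ which is a positive multiple of $\Omega^n$ at each point, for any hyper-Hermitian metric. It is unique up to a positive constant. We call the ray spanned by its class the \emph{orientation} of the quaternionic Dolbeault algebra.

We recall the following result, which is needed only to see that our range of dimensions is optimal.

\begin{teo}[\cite{GLV}]\label{glv}
Let $M$ be a compact $SL(n,\H)$-manifold. If $M$ is HKT, it satisfies the $\partial\partial_J$-lemma. If $n=2$, then $M$ is HKT if and only if $H^1(M,\mathcal O_{J_1})$ has even dimension.
\end{teo}

We shall use an elementary property of exterior algebras.

\begin{lemm}\label{free}
An $\cR$-module $C$ is free if and only if every element annihilated by $d_0,\dots,d_3$ belongs to $d_0d_1d_2d_3\,C$. Direct summands and extensions of free modules are free.
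\end{lemm}

\begin{proof}
The condition holds in a free module. Conversely, assume that it holds in $C$. Choose elements $e_j\in C$ such that the $d_0d_1d_2d_3e_j$ form a basis of the socle $\bigcap_\alpha\ker d_\alpha$. They define a homomorphism from a free module to $C$ which is bijective on socles. A non-zero $\cR$-module has non-zero socle, so this homomorphism is injective. Since $\cR$ is a finite-dimensional Frobenius algebra, free modules are injective, and the image has a complement in $C$. The complement has zero socle, hence it vanishes.

The condition clearly passes to direct summands, and an extension with free quotient splits.
\end{proof}

By a \emph{splitting} of $\cA^*(M)$ we mean a decomposition
$$
\cA^*(M)=\cH\oplus C
$$
into graded $Sp(1)$-invariant subspaces, where $\cH$ is a subalgebra of closed forms which is stable under conjugation, and $C$ is a free $\cR$-submodule. Every $d_\alpha$ vanishes on $\cH$, and both summands are bigraded.

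\begin{lemm}\label{consequences}
If $\cA^*(M)=\cH\oplus C$ is a splitting, then:
\begin{enumerate}
\item[(i)] $M$ satisfies the $\partial\partial_J$-lemma;
\item[(ii)] the inclusion $\cH^{*,0}\to\cA^{*,0}(M)$ induces isomorphisms on $H_\partial$, $H_{\partial_J}$, $H_{BC}$ and $H_{AE}$;
\item[(iii)] the inclusion $\cH\to\cA^*(M)$ induces isomorphisms on de Rham cohomology, and on the Dolbeault, Bott--Chern and Aeppli cohomology of every complex structure $aJ_1+bJ_2+cJ_3$, $a^2+b^2+c^2=1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $D,D'$ be linearly independent combinations of $d_0,\dots,d_3$. Then $\cR$, and hence $C$, is free over the subalgebra that they generate. Therefore, on $C$,
$$
\ker D=\im D,\qquad \ker D\cap\ker D'=\im DD',\qquad \ker DD'=\im D+\im D'.
$$
For $(D,D')=(\partial,\partial_J)$ these equalities hold separately on each $C^{*,q}$, because the operators have bidegree $(1,0)$. Since $\im\partial+\im\partial_J\subset C$, we obtain (i) and (ii). For (iii), take $D=d$, or take $D,D'$ to be the two components of $d$ for the given complex structure. These are combinations of $d_0$ and $ad_1+bd_2+cd_3$.
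\end{proof}

Two quaternionic Dolbeault algebras will be called \emph{equivalent} if they are joined by a chain of graded algebra homomorphisms which commute with $\partial,\partial_J,\kappa$ and induce isomorphisms on the four cohomologies in (ii). Similarly, two algebras of differential forms are \emph{$Sp(1)$-equivalent} if they are joined by a chain of graded algebra homomorphisms which commute with $d$, with conjugation and with $Sp(1)$, and induce isomorphisms on all the cohomologies in (ii) and (iii).

\section{Differential forms on torus bundles with quaternionic monodromy}\label{bundles}

Let $V=\H^{n-1}$ and let $\Gamma\subset V$ be a lattice. Let $A$ be a linear automorphism of $V$ which commutes with $J_1,J_2,J_3$, preserves $\Gamma$ and is diagonalizable over $\C$. We write $y=y_0+y_1\qi+y_2\qj+y_3\qk$ for a point of $\H$. For $t>0$, the lattice
$$
L_t=\Z\oplus t\,(\Z\qi\oplus\Z\qj\oplus\Z\qk)\subset\H
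$$
acts on $\H\times V/\Gamma$ by
\begin{equation}\label{action}
\ell\cdot(y,v)=(y+\ell,\,A^{\ell_0}v),\qquad \ell_0=\re\ell.
\end{equation}
The quotient $N_t=N_t(A,\Gamma)$ is a compact hypercomplex manifold, and it is a torus bundle over $\H/L_t$. Its Obata connection is flat, with holonomy generated by $\mathrm{id}\oplus A$. Since $A$ preserves a lattice, $N_t$ is an $SL(n,\H)$-manifold.

Let $\cH(N_t)$ be the algebra of forms with constant coefficients on $\H\oplus V$ which are invariant under $\mathrm{id}\oplus A$. They descend to closed forms on $N_t$.

We say that $t$ is \emph{resonant} if
$$
t\,|\log\mu|=2\pi|m|
$$
for some positive real eigenvalue $\mu$ of $A^*$ on $\Lambda^*V^*_\C$ and some $m\in\Z^3\setminus\{0\}$. The resonant values form a discrete set. There are none if all the eigenvalues of $A$ have modulus one.

The next lemma will be applied both along the fibres and along the base.

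\begin{lemm}\label{clifford}
Let $C$ be an $\cR$-module with linear operators $\delta_0,\dots,\delta_3$ and an invertible operator $\Delta$ commuting with all the $d_\alpha$ and $\delta_\alpha$. Assume that
\begin{equation}\label{anticomm}
d_\alpha\delta_\beta+\delta_\beta d_\alpha=
\begin{cases}\Delta,&\alpha=\beta,\\ 0,&\alpha\ne\beta.\end{cases}
\end{equation}
Then $C$ is free.
\end{lemm}

\begin{proof}
Suppose that $c_0$ is annihilated by every $d_\alpha$, and put $c_{\alpha+1}=\delta_\alpha c_\alpha$. By induction, $c_\alpha$ is annihilated by $d_\beta$ for $\beta\ge\alpha$, and $d_\alpha c_{\alpha+1}=\Delta c_\alpha$. Hence $c_0=d_0d_1d_2d_3\Delta^{-4}c_4$, and Lemma \ref{free} applies.
\end{proof}

On a quaternionic vector space with a constant hyper-Hermitian metric and orthonormal coordinates $x^a$, the operators \eqref{flatd} satisfy \eqref{anticomm} with
\begin{equation}\label{delta}
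\delta_\alpha=-\sum_a\iota(J_\alpha^{-1}dx^a)\frac{\partial}{\partial x^a},\qquad
\Delta=-\sum_a\frac{\partial^2}{(\partial x^a)^2}.
\end{equation}
Here $\iota$ denotes contraction by means of the metric. Indeed, the anticommutator is $-\sum_{a,b}\langle J_\alpha^{-1}dx^a,J_\beta^{-1}dx^b\rangle\,\partial_a\partial_b$, and $J_\alpha J_\beta^{-1}$ is skew-symmetric for $\alpha\ne\beta$.

\begin{teo}\label{split}
If $t$ is not resonant, there is a splitting
$$
\cA^*(N_t)=\cH(N_t)\oplus C.
$$
In particular, $N_t$ satisfies the $\partial\partial_J$-lemma.
\end{teo}

\begin{proof}
Averaging the coefficients of a form over each fibre is well defined, because the maps \eqref{action} are linear on the fibres. It commutes with $d$ and with $Sp(1)$. Let $C'$ be the kernel of this projection. Its image consists of the forms whose coefficients depend only on $y$.

We first prove that $C'$ is free. The decomposition $\H\oplus V$ is preserved by \eqref{action}, so we may filter $C'$ by the number of factors $dy_a$. This is a finite filtration by submodules. On the successive quotients, $d_\alpha$ acts as the operator \eqref{flatd} in the variable $v$ alone.

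By a partition of unity on the base, choose constant hyper-Hermitian metrics $g_y$ on the fibres which depend smoothly on $y$. They define fibrewise operators \eqref{delta}, which satisfy \eqref{anticomm}. The fibrewise Laplacian multiplies the Fourier coefficient with index $\eta\in\Gamma^*$ by $4\pi^2|\eta|_{g_y}^2$. Thus it is invertible on forms with zero fibre average, and its inverse preserves smoothness in all the variables. By Lemma \ref{clifford} the successive quotients are free, and by Lemma \ref{free} so is $C'$.

Consider next the forms whose coefficients depend only on $y$. They are sums of terms
$$
f(y)\,\beta\wedge\gamma,\qquad \beta\in\Lambda^*\H^*_\C,\quad \gamma\in\Lambda^*V^*_\C,\quad A^*\gamma=\mu\gamma,
$$
where $f(y+\ell)=\mu^{-\ell_0}f(y)$. Write $\mu=e^{a+ib}$. The function $e^{(a+ib)y_0}f$ is $L_t$-periodic. Therefore $f$ is a series, with rapidly decreasing coefficients, in the functions $e^{\xi}$ given by
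\begin{equation}\label{xi}
\xi=(-a+ib')\,y_0+\frac{2\pi i}{t}(m_1y_1+m_2y_2+m_3y_3),
\end{equation}
where $b'\in -b+2\pi\Z$ and $m\in\Z^3$. The exponent $\xi=0$ occurs only for $\mu=1$, and the corresponding terms form $\cH(N_t)$. Let $C''$ consist of the forms in which these terms are absent. It is an $Sp(1)$-invariant submodule.

On $C''$, the operator $d_\alpha$ is \eqref{flatd} in the variable $y$ alone. The operators \eqref{delta} in the variable $y$, for the standard metric of $\H$, are globally defined, preserve $C''$ and satisfy \eqref{anticomm}. We have $\Delta e^\xi=-Q(\xi)e^\xi$, where
$$
Q(\xi)=(-a+ib')^2-\frac{4\pi^2|m|^2}{t^2}.
$$
The equation $Q(\xi)=0$ is equivalent to
$$
ab'=0,\qquad a^2=b'^2+\frac{4\pi^2|m|^2}{t^2}.
$$
If $a=0$, this gives $\xi=0$. If $a\neq0$, it gives $b'=0$, so that $\mu$ is positive and $t|\log\mu|=2\pi|m|\neq0$. This is excluded by the hypothesis.

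Hence $Q$ does not vanish on the exponents occurring in $C''$. There are finitely many eigenvalues $\mu$, and $\re Q\to-\infty$ as $(b',m)\to\infty$, so $1/Q$ is bounded on these exponents. It follows that $\Delta$ is invertible on $C''$, and $C''$ is free by Lemma \ref{clifford}. The theorem follows with $C=C'\oplus C''$.
\end{proof}

We next decide when $N_t$ is HKT. The result is the counterpart, for arbitrary metrics on $N_t$, of the unitarity criterion of \cite{BF}.

\begin{prop}\label{nohkt}
Assume that $t$ is not resonant. Then $N_t$ admits an HKT metric if and only if $A$ has finite order.
\end{prop}

\begin{proof}
If $A$ has finite order, it preserves a constant hyper-Hermitian metric on $V$, and $N_t$ is hyper-K\"ahler.

Conversely, let $g$ be an HKT metric with associated form $\Omega$. By Theorem \ref{split} and Lemma \ref{consequences},
$$
\Omega=\Omega_0+\partial\beta,\qquad \Omega_0\in\cH(N_t).
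$$
Restrict this equality to the fibre $V/\Gamma$ over $y=0$, which is a hypercomplex submanifold, and average the coefficients over this torus. The term $\partial\beta$ has zero average. The left-hand side gives the $(2,0)$-form of the averaged metric $\bar g$, which is a constant hyper-Hermitian metric on $V$. Therefore
$$
\bar g(X,Y)=-\re\,\Omega_0(J_2X,Y),\qquad X,Y\in V.
$$
Since $\Omega_0$ is $A$-invariant, $A$ is an isometry of $\bar g$. An isometry which preserves a lattice has finite order.
\end{proof}

\begin{corol}\label{first}
If $A$ has infinite order and $t$ is not resonant, then $N_t$ is a compact $SL(n,\H)$-manifold which satisfies the $\partial\partial_J$-lemma and has no HKT metric.
\end{corol}

Real $(n-1)\times(n-1)$ matrices act on the column vectors in $\H^{n-1}$ and commute with the hypercomplex structure. Those in $SL(n-1,\Z)$ preserve $\mathcal O^{n-1}$, where $\mathcal O=\Z\oplus\Z\qi\oplus\Z\qj\oplus\Z\qk$. Thus Corollary \ref{first} gives examples for every $n\ge3$.

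\begin{remark}{\rm
The non-resonance hypothesis cannot be dropped. Suppose that $A^*\gamma=\mu\gamma$ for a non-zero $(p,0)$-form $\gamma$, with $\mu>0$ and $t|\log\mu|=2\pi|m|\ne0$. Then one of the exponents \eqref{xi} satisfies $\xi\neq0$ and $Q(\xi)=0$.

The Fourier component corresponding to $\mu$ and $\xi$ is a direct summand of $\cA^*(N_t)$. On it, $\partial$ and $\partial_J$ are the exterior products with $(d\xi)^{1,0}$ and $J_2^{-1}(d\xi)^{0,1}$. The product of these two covectors is $Q(\xi)$ times a fixed $(2,0)$-form, so $\partial\partial_J=0$ on the summand. At least one of $\partial(e^\xi\gamma)$ and $\partial_J(e^\xi\gamma)$ is non-zero, and it violates the $\partial\partial_J$-lemma. Since the resonant values are isolated, the lemma is not closed under deformations of compact $SL(n,\H)$-manifolds.}
\end{remark}

\subsection{An example without the Lefschetz property.}\label{cubic}
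Let $A\in SL(3,\Z)$ have characteristic polynomial $x^3-5x^2+6x-1$. It has one root in each of the intervals $(0,1)$, $(1,2)$ and $(2,4)$, and the product of the three roots is $1$. Hence no root, and no product of two roots, equal or not, is $1$.

For non-resonant $t$, the $16$-dimensional manifold $N_t(A,\mathcal O^3)$ satisfies the $\partial\partial_J$-lemma, and
$$
H^{2,0}_\partial\cong\Lambda^{2,0}\H^*.
$$
The square of every class in this group is zero, while $H^{8,0}_\partial\ne0$. So no class has the hard Lefschetz property.

In this example the cohomology itself prevents the existence of an HKT metric. We show in the next section that this need not happen.

\section{A non-HKT manifold with the quaternionic Dolbeault algebra of a hyper-K\"ahler manifold}\label{twins}

Let $n\ge3$, write $v=(v_1,\dots,v_{n-1})\in V$, and put
$$
S(v_1,v_2,v_3,\dots,v_{n-1})=(v_1,-v_2,v_3,\dots,v_{n-1}).
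$$
We shall divide the manifolds of \S\ref{bundles} by an involution with linear part $s=(-\mathrm{id})\oplus S$ on $\H\oplus V$.

\begin{lemm}\label{involution}
Assume that $S\Gamma=\Gamma$ and $SAS=A^{-1}$. Let $\tau\in V$ satisfy
$$
2\tau,\quad A\tau-\tau,\quad S\tau-\tau\ \in\ \Gamma.
$$
Assume also that there are $f_0,f_1\in V^*$ such that
$$
f_\epsilon(\Gamma)\subset\Z,\qquad f_\epsilon\circ A^\epsilon S=f_\epsilon,\qquad f_\epsilon(\tau)\notin\Z,\qquad\epsilon=0,1.
$$
Then $\sigma(y,v)=(-y,Sv+\tau)$ induces a free hypercomplex involution of $N_t$, and $N_t/\sigma$ is an $SL(n,\H)$-manifold. If $t$ is not resonant, its algebra of forms has a splitting with
$$
\cH(N_t/\sigma)=\{\beta\in\cH(N_t): s^*\beta=\beta\}.
$$
\end{lemm}

\begin{proof}
The conditions on $S$ and $\tau$ show that $\sigma$ is an involution of $\H\times V/\Gamma$ and that $\sigma\circ\ell=(-\ell)\circ\sigma$ for $\ell\in L_t$. Hence it descends to $N_t$. Its linear part belongs to $SL(n,\R)\subset SL(n,\H)$.

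A fixed point would give $j\in\Z$ and $v\in V$ with $A^jSv+\tau\equiv v$ modulo $\Gamma$. Write $j=2r+\epsilon$, with $\epsilon\in\{0,1\}$, so that $A^jS=A^r(A^\epsilon S)A^{-r}$. Then $w=A^{-r}v$ satisfies $A^\epsilon Sw+\tau\equiv w$. Applying $f_\epsilon$ we get $f_\epsilon(\tau)\in\Z$, a contradiction.

Finally, $\sigma$ maps fibres to fibres affinely and replaces the exponent $\xi$ by $-\xi$. Therefore it preserves the spaces $\cH(N_t)$, $C'$ and $C''$ in the proof of Theorem \ref{split}. The $\sigma$-invariant part of $C'\oplus C''$ is a direct summand, so it is free.
\end{proof}

We apply the lemma twice, with $t=1/2$. In both cases the monodromy acts trivially on $v_3,\dots,v_{n-1}$, and the relation $SAS=A^{-1}$ is immediate.

\subsection{The manifold $M$.}
Let
$$
A(v_1,v_2)=(3v_1+4v_2,\ 2v_1+3v_2),\qquad \Gamma=\mathcal O^{n-1},\qquad \tau=(\tfrac12,0,\dots,0).
$$
Then $AS(v_1,v_2)=(3v_1-4v_2,\ 2v_1-3v_2)$, and the hypotheses of Lemma \ref{involution} hold with
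$$
f_0=\re v_1,\qquad f_1=\re(v_1-v_2).
$$

Denote the real components of $v_j$ by $v_j^a$, $a=0,1,2,3$. The map $A^*$ acts by $\lambda^{\pm1}$, where $\lambda=3+2\sqrt2$, on the $4$-dimensional spaces
$$
U_\pm=\operatorname{span}_\C\{dv_1^a\pm\sqrt2\,dv_2^a\}.
$$
Its eigenvalues on $\Lambda^*V_\C^*$ are $\lambda^k$ with $|k|\le4$. Since $2\log\lambda<2\pi$, the value $t=1/2$ is not resonant. We set
$$
M=N_{1/2}(A,\Gamma)/\sigma.
$$

\subsection{The manifold $M_0$.}
Let $A_0(v_1,v_2)=(-v_2,v_1)$. We identify $\H^2$ with $\R^2\oplus\R^2\qi\oplus\R^2\qj\oplus\R^2\qk$ and put $D=\{(p,q)\in\Z^2: p+q\text{ even}\}$. Let
$$
\Gamma_0=(\Z^2\oplus D\,\qi\oplus\Z^2\qj\oplus\Z^2\qk)\oplus\mathcal O^{n-3},\qquad
\tau_0=(\tfrac12,\tfrac12)+(1,0)\,\qi.
$$
The lattice is preserved by $A_0$ and $S$, and it contains
$$
2\tau_0,\qquad A_0\tau_0-\tau_0=(-1,0)+(-1,1)\,\qi,\qquad S\tau_0-\tau_0=(0,-1).
$$
The map $A_0S$ interchanges $v_1$ and $v_2$. Hence the hypotheses of Lemma \ref{involution} hold with
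$$
f_0=v_1^0,\qquad f_1=\tfrac12(v_1^1+v_2^1).
$$
There are no resonant values. We set
$$
M_0=N_{1/2}(A_0,\Gamma_0)/\sigma.
$$

The maps $A_0$ and $s$ are orthogonal, so the standard metric of $\H^n$ descends to a flat hyper-K\"ahler metric on $M_0$. Its holonomy is dihedral of order $8$, and $M_0$ is a quaternionic analogue of the hyperelliptic threefolds with this group studied in \cite{CD}.

\begin{teo}\label{main}
For every $n\ge3$, the compact $SL(n,\H)$-manifold $M$ satisfies the $\partial\partial_J$-lemma and admits no HKT metric. Its quaternionic Dolbeault algebra is equivalent to that of the compact hyper-K\"ahler manifold $M_0$, by an equivalence which preserves the orientation.
\end{teo}

\begin{proof}
The $\partial\partial_J$-lemma follows from Lemmas \ref{involution} and \ref{consequences}. An HKT metric on $M$ would lift to $N_{1/2}(A,\Gamma)$. This is impossible by Proposition \ref{nohkt}, since $A$ has infinite order.

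By Lemma \ref{consequences}(ii), it remains to find an isomorphism of graded algebras $\cH^{*,0}(M)\to\cH^{*,0}(M_0)$ which commutes with $\kappa$ and preserves the orientation. Let $\phi$ be the automorphism of the algebra $\Lambda^*(\H\oplus V)^*_\C$ defined by
\begin{equation}\label{phi}
\phi(dy_a)=i\,dy_a,\qquad \phi(dv_2^a)=\frac{i}{\sqrt2}\,dv_2^a,\qquad \phi(dv_j^a)=dv_j^a\quad(j\ne2).
\end{equation}
It is scalar on each quaternionic coordinate, so it commutes with $Sp(1)$ and with $s^*$.

Consider a monomial in the $dy_a$ and $dv_j^a$ with $r$ factors of the form $dy_a$ or $dv_2^a$. The map $s^*$ multiplies it by $(-1)^r$, and $\phi$ multiplies it by $i^r$ times a positive number. Consequently, \emph{$\phi$ commutes with conjugation on the $s$-invariant forms}. It therefore commutes with $\kappa$ on the $s$-invariant $(p,0)$-forms.

Next, $\phi$ maps $U_\pm$ onto
$$
U^0_\pm=\operatorname{span}_\C\{dv_1^a\pm i\,dv_2^a\},
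$$
on which $A_0^*$ acts by $\pm i$. Give weight $\pm1$ to $U_\pm$ and weight $0$ to the differentials of $y,v_3,\dots,v_{n-1}$, and extend the weight additively to products. If $\beta$ has weight $k$, then
\begin{equation}\label{weights}
A^*\beta=\lambda^k\beta,\qquad A_0^*\phi(\beta)=i^k\phi(\beta).
\end{equation}
The spaces $U_\pm$ are $Sp(1)$-invariant, and their $(1,0)$-parts have dimension $2$. So a $(p,0)$-form has only weights with $|k|\le2$. In this range, each of the conditions $\lambda^k=1$ and $i^k=1$ is equivalent to $k=0$. Hence $\phi$ restricts to an isomorphism $\cH^{*,0}(M)\to\cH^{*,0}(M_0)$.

Let $\Omega_y$ and $\Omega_{v_j}$ be the $(2,0)$-forms of the standard metrics on the $n$ factors of $\H\oplus V$. On both manifolds the orientation is given by
$$
\Theta=\Omega_y\wedge\Omega_{v_1}\wedge\dots\wedge\Omega_{v_{n-1}}.
$$
We have $\phi(\Omega_y)=-\Omega_y$ and $\phi(\Omega_{v_2})=-\frac12\Omega_{v_2}$, while the other factors are fixed. Thus $\phi(\Theta)=\frac12\Theta$, and the theorem follows.
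\end{proof}

\begin{corol}\label{sharp}
The $\partial\partial_J$-lemma implies the existence of an HKT metric on every compact $SL(n,\H)$-manifold if and only if $n\le2$. For $n\ge3$, no property of the oriented quaternionic Dolbeault algebra which is invariant under equivalence characterizes the compact $SL(n,\H)$-manifolds admitting an HKT metric.
\end{corol}

\begin{proof}
For $n\ge3$ both statements follow from Theorem \ref{main}. For $n=1$ every hyper-Hermitian metric is HKT, since there are no $(3,0)$-forms.

Let $n=2$ and assume the $\partial\partial_J$-lemma. If $\beta$ is a $\partial$-closed $(1,0)$-form, then $\partial_J\beta=\partial_J\partial f$ for some function $f$. This shows that $H^{1,0}_{BC}\to H^{1,0}_\partial$ is onto, and it is injective by the lemma. The antilinear map $\kappa$ acts on $H^{1,0}_{BC}$ with square $-1$, so this space has even dimension. Since $H^{1,0}_\partial$ is conjugate to $H^1(\mathcal O_{J_1})$, Theorem \ref{glv} gives an HKT metric.
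\end{proof}

\begin{remark}{\rm
The isomorphism $\phi$ sends the form
$$
-\Omega_y+\Omega_{v_1}-2\,\Omega_{v_2}+\Omega_{v_3}+\dots+\Omega_{v_{n-1}}
$$
on $M$ to the holomorphic symplectic form of $M_0$. The class of this form therefore has the hard Lefschetz property on $H^{*,0}_\partial(M)$. It also satisfies all the Hodge--Riemann relations which hold on $M_0$. The form itself comes from an indefinite metric, and by Theorem \ref{main} neither this class nor any other contains an HKT form.}
\end{remark}

\section{Equivalence of the full algebras of forms}

The weights in \eqref{weights} range over $|k|\le4$ when all bidegrees are allowed. Since $A_0$ has order $4$, the forms of weight $\pm4$ give classes on $M_0$ which have no counterpart on $M$. For $n\ge4$ they can be avoided by using a rotation of order $6$.

Let $A_1$ be the rotation through $\pi/3$ in the coordinates $(v_1,v_2)$, acting trivially on the others. Let $E\subset\R^2$ be the lattice spanned by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$, and put
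$$
\Gamma_1=(E\oplus E\,\qi\oplus E\,\qj\oplus E\,\qk)\oplus\mathcal O^{n-3},\qquad \tau_1=(0,0,\tfrac12,0,\dots,0).
$$
The hypotheses of Lemma \ref{involution} hold with $f_0=f_1=\re v_3$. Therefore
$$
M_1=N_{1/2}(A_1,\Gamma_1)/\sigma
$$
is a compact flat hyper-K\"ahler manifold.

\begin{teo}\label{full}
For every $n\ge4$, the algebra of differential forms of the non-HKT manifold $M$ is $Sp(1)$-equivalent to that of the hyper-K\"ahler manifold $M_1$, by an equivalence which preserves the orientation.
\end{teo}

\begin{proof}
Let $\phi$ be as in \eqref{phi}. The map $A_1^*$ acts on $U^0_\pm$ by $e^{\pm i\pi/3}$. So for a form $\beta$ of weight $k$ we have
$$
A^*\beta=\lambda^k\beta,\qquad A_1^*\phi(\beta)=e^{ik\pi/3}\phi(\beta).
$$
Since $|k|\le4$, each of these multipliers equals $1$ only for $k=0$. Hence $\phi$ is an isomorphism of graded algebras $\cH(M)\to\cH(M_1)$.

We saw in the proof of Theorem \ref{main} that $\phi$ commutes with $Sp(1)$, and with conjugation on $s$-invariant forms. It multiplies $\Theta$ by $\frac12$ and the real volume form by $\frac14$. By Lemmas \ref{involution} and \ref{consequences}, the chain
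$$
\cA^*(M)\longleftarrow\cH(M)\stackrel{\phi}{\longrightarrow}\cH(M_1)\longrightarrow\cA^*(M_1)
$$
is the required equivalence.
\end{proof}

In particular, $M$ and $M_1$ have the same real homotopy type. They also have isomorphic Dolbeault and Bott--Chern algebras for each of the induced complex structures.

\begin{remark}{\rm
The examples depend on the fundamental group, through the monodromy $A$. For $n=3$ there are no invariant constant $1$-forms, so $b_1(M)=0$, but $\pi_1(M)$ is infinite. We do not know whether a compact simply connected $SL(n,\H)$-manifold satisfying the $\partial\partial_J$-lemma must be HKT.}
\end{remark}

\end{document}
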